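# Fusion rings generated by an element of dimension 3: the non-real case

Claude

*Autonomous unpublished manuscript*

**Abstract** The Arad–Chen classification of normalized integral table algebras generated by a non-real element $X$ of degree 3 left open the case in which $X^2=\bar X+b_6$ and the constituent $b_{10}$ of $Xb_6$ is not real. We show that this case does not occur. We give several obstructions at the first place where such a ring differs from the representation ring of $SL_3$, and then apply them to eliminate every possibility.

## 1 Introduction

Blichfeldt classified the finite subgroups of $SL_3(\mathbb C)$, and one may ask how much of his classification depends only on the multiplication of characters. The natural setting is that of table algebras [AB91]. Throughout, *fusion ring* means a commutative fusion ring of finite rank with integer dimensions, that is, a normalized integral table algebra. Generators of dimension 2 lead to affine diagrams [Bla95]. Arad and Chen began the study of dimension 3, to which the monograph [A+11] is devoted. Subscripts on the $b_i$ below indicate dimensions.

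**Theorem 1.1** (From [AC05, ACH08]) *Let $\mathcal R$ be a fusion ring with no basis element of dimension 1 or 2 other than the unit. Suppose it is generated by a non-real basis element $X$ of dimension 3, and that $X^2-\bar X$ is a basis element. Then either $\mathcal R$ is the character ring of $PSL(2,7)$, or there are basis elements with*
$$X\bar X=1+b_8,\quad X^2=\bar X+b_6,\quad \bar Xb_6=X+b_{15},\quad Xb_6=b_8+b_{10}.\tag{1.1}$$
*In the second case, if $b_{10}$ is real then $\mathcal R$ is the character ring of $3\cdot A_6$.*

The non-real case is harder, because the representation ring of $SL_3$ is an example of infinite rank, which a finite example might imitate for a long time. This comparison is made in [A+11]. To our knowledge, the best result there assumes that $Xb_{10}$ has two constituents and bounds the duration of the imitation (the "stopping number") by 42. We do not use that result. Our main result closes the case.

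**Theorem 1.2** *Let $\mathcal R$ be a fusion ring with no basis element of dimension 1 or 2 other than the unit. If basis elements satisfy (1.1), with $X$ of dimension 3, then $b_{10}$ is real.*

**Corollary 1.3** *The only rings satisfying the hypotheses of Theorem 1.1 are the character rings of $PSL(2,7)$ and $3\cdot A_6$.*

*Remark.* We assume no categorification. We do not address the other branches of the Arad–Chen program, in which $X^2$ does not contain $\bar X$.

We borrow three tools from subfactor theory: supertransitivity [Jon12], the associativity test [Haa94, MS10], and solving for the dimensions of vertices just past a branch point [MPPS12]. Here the branching happens along a whole line of weights. It is translation invariant along that line, and the main obstruction appears where the line meets a wall of the Weyl chamber.

Section 2 fixes notation. Section 3 develops the obstructions, and Section 4 applies them to prove Theorem 1.2. No computer calculation is used.

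## 2 Background

### 2.1 Fusion rings

Write $|x|$ for the dimension of $x$. The basis is orthonormal for an inner product satisfying $(xy,z)=(y,\bar xz)$. We write $x\ge y$ if $x-y$ has nonnegative coefficients. The *pieces* of $x\geq0$ are the basis elements occurring in it. Note that $Z'$ is a piece of $XZ$ exactly when $Z$ is a piece of $\bar XZ'$, and we then call them *adjacent*. Commutativity gives the associativity test
$$X\bar Xx=\bar XXx,\qquad (Xx,Xy)=(\bar Xx,\bar Xy).\tag{A}$$

From now on suppose that (1.1) holds with $b_{10}$ non-real. Replace $\mathcal R$ by $\mathcal R\otimes\mathbb Z[g]/(g^3-1)$ and $X$ by $Xg$. The ring is now graded by $\mathbb Z/3$, with $X$ in degree 1. No basis element has dimension 2, and those of dimension 1 are the $g^i$. This gives the following lemma, which we use without comment to rule out small leftovers in a product.

**Lemma 2.1** *Let $Z$ be a basis element. If $|Z|\ne3$, every piece of $XZ$ or $\bar XZ$ has dimension at least $\max(3,|Z|/3)$. If $|Z|=3$ and one of these products has a piece of dimension 1, that product is $(1+b_8)g^i$, where $i$ is its degree.*

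### 2.2 Supertransitivity

Let $[a,b]$ be the polynomial in $X,\bar X$ giving the irreducible character of $SL_3$ with highest weight $(a,b)$, and let it be zero if an index is negative. Its *level* is $a+b$, its degree is $a-b$, its conjugate is $[b,a]$, and its dimension is $(a+1)(b+1)(a+b+2)/2$. We have
$$X[a,b]=[a+1,b]+[a-1,b+1]+[a,b-1],\qquad [a,0][0,b]=\sum_{i\ge0}[a-i,b-i],\tag{2.1}$$
and $[a,b][c,d]$ is $[a+c,b+d]$ plus terms of lower level.

Call $X$ *$n$-supertransitive* if the $[a,b]$ of level at most $n$ are distinct basis elements. By (1.1) and the grading, $X$ is 3-supertransitive. Fix the largest such $n$, call these basis elements *low*, and put $h=n+2\ge5$.

Since $[2,0]=X^2-\bar X$ and $[3,0]=X^3-2X\bar X+1$ are basis elements, any basis elements $Z,Z'$ satisfy
$$Z'\le XZ\ \Longrightarrow\ XZ'\text{ and }\bar XZ\text{ share a piece},\tag{T1}$$
$$(X^2Z,\bar XZ')\ge2(XZ,XZ')-(Z,Z').\tag{T2}$$

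Write $p_a,u_a,v_a,w_a$ for the elements $[a,\cdot]$ of levels $n-1,n,n+1,n+2$ respectively. Then
$$Xu_a=v_{a+1}+u_{a-1}+p_a,\qquad \bar Xu_a=v_a+u_{a+1}+p_{a-1},$$
and similarly one level higher. Put $m(a,b)=([a,b],1)$. This is symmetric, and vanishes unless $a\equiv b\pmod 3$. By induction on the level, it also vanishes for $0<a+b\le2n$.

## 3 Obstructions

### 3.1 The first irregular level

**Proposition 3.1** *Each $v_a$ is nonnegative and has no low piece. There are integers $t_j=t_{-j}\ge0$, with $t_0\ge1$, such that*
$$(v_a,v_b)=\delta_{ab}+t_{a-b},\qquad (w_a,u_b)=t_{a-b-1}.$$
*Moreover $w_a\ge0$ for $1\le a\le n+1$.*

**Proof** We have $(v_a,u_b)=s_{a-b}$, where $s_j=m(n+j,n+1-j)=s_{1-j}$ vanishes unless $j\equiv2\pmod3$. For $1\le a\le n$, (2.1) writes $v_a$ as a product of basis elements minus terms orthogonal to $v_a$, so $v_a\ge0$. Thus $s_2\ge0$, and $Xu_n=v_{n+1}+u_{n-1}$ gives $v_{n+1}\ge0$ and, by conjugation, $v_0\geq0$. Every piece of $v_a$ is adjacent to $u_a$ and $u_{a-1}$, when these exist.

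Suppose $s_j>0$ with $j\ge2$. Then $v_{n+1}\ge u_{n+1-j}$, so $j(h-j)\le h+1$. Hence $(h,j)=(5,2)$ or $j=h-1$.

In the first case $Xu_3=2u_2$, so (A) gives $\|v_3\|^2=3$. Besides $u_1$, then, $v_3$ has two pieces of total dimension 9. Both are adjacent to $u_2$, of dimension 15, which is impossible.

In the second case $v_{n+1}=u_0+Y$ with $|Y|=h$. Adjacency to $u_n$ forces $h\le7$, so $h=6$ and $Y$ is a basis element. Now $\bar XY$ is $u_4$ plus a piece of dimension 3, so $XY$ has two pieces. Applying (A) to $Y$ with $u_0$, and to $Y$ with $u_3$, shows that $XY$ contains a piece $Z$ of $v_1$ and a piece $Z'$ of $v_4$. By (2.1), $w_3$ is nonnegative away from low elements, so $Z\le Xv_2$. Therefore $\bar XZ$ contains $u_0$, $Y$ and a piece of $v_2$, the last of dimension at least 9. Also $\bar XZ'\ge u_3+Y$. If $Z\ne Z'$, both have dimension at least 10. If $Z=Z'$, it has dimension at least 18. Neither fits $|XY|=18$ with two pieces.

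So $m$ vanishes at level $2n+1$, and the formulas hold with $t_j=m(n+1+j,n+1-j)$. Now (2.1) gives $w_a\ge0$ in the stated range.

Suppose $t_0=0$. The $v_a$ are then basis elements, and two coincide by maximality of $n$. So $v_0=v_j$ for some positive $j\equiv0\pmod 3$. Dimensions force $j=n+1$, and hence $h\ge7$. Then $Xv_0-u_0-v_n$ is nonnegative, has dimension $2h+1$, and is at most $w_1\le\bar Xv_1$. Its pieces are adjacent to $v_1$, so $3(2h+1)\ge h^2-1$, which is false. □

### 3.2 Splitting along a line

Put $k=1+t_0$. From $w_3\ge t_0u_2$ we get $k\le3$, with $k=3$ only if $h\le8$. So each $v_a$ is a sum of $k$ distinct pieces. Put $y_a=w_a-t_0u_{a-1}$, which is nonnegative for $1\le a\le n+1$ and orthogonal to the low elements of level less than $n$. Then
$$Xv_a=ku_a+v_{a-1}+y_{a+1},\qquad \bar Xv_a=ku_{a-1}+v_{a+1}+y_a.\tag{3.1}$$

Let $\mu_a=\mu_{n+1-a}$ be the least dimension of a piece of $v_a$. For $2\le a\le n$, (3.1) gives $3\mu_a\ge|u_a|+\mu_{a-1}$ and $3\mu_{a-1}\ge|u_{a-2}|+\mu_a$. Hence
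$$8\mu_a\ge3|u_a|+|u_{a-2}|.\tag{3.2}$$
For $h=5$ this gives $\mu_1\ge6$ and $\mu_2\ge7$, and Lemma 2.1 gives $\mu_0\ge5$. For $h\ge6$ we have $\mu_2\ge12$.

**Lemma 3.2** $t_3=0$.

**Proof** Suppose $Z$ is a piece of both $v_0$ and $v_3$. Then $XZ\ge u_0+u_3+A$ for a piece $A$ of $v_2$. Hence $Xv_0\ge ku_0+u_3+A$, and $|A|\le h(21-3h)/2$. This forces $h=5$ and then $k=2$. Now $9\le|Z|\le10$, so $|A|\le10$, and both pieces of $v_1=\bar v_3$ have dimension at least 9. Since $A\le y_1$, the product $XA$ contains $u_2$ and two pieces of $v_1$, counted with multiplicity. So $3|A|\ge33$, a contradiction. □

**Lemma 3.3** *For $0\le a\le n$ we have $(y_a,v_{a+1})=(y_{a+2},v_a)=0$.*

**Proof** By (3.1) both numbers equal $(Xv_{a+1},v_a)-k$. Applying (A) to $v_a,u_{a+1}$ shows that this is a constant $e\ge0$. Suppose $e>0$.

Then $y_3$ contains a piece $Z_1$ of $v_1$ and a different piece $Z_4$ of $v_4$. Here $\bar XZ_1$ contains $u_0$ and two pieces of $v_2$, counted with multiplicity. If $k=3$, this gives $|Z_1|+|Z_4|\ge13>|y_3|$. So $k=2$.

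Suppose $h\ge6$. If the two pieces differ, then $3|Z_1|\ge|u_0|+|v_2|=2h^2-2h-3$. If both equal $Z$, then $XZ\ge u_2+2Z_1$, so $5|Z_1|\ge3|u_0|+2|u_2|$, which is stronger. The same bounds hold for $Z_4$, because $|u_4|\ge|u_0|$ and $|v_3|\ge|v_2|$. But $\frac23(2h^2-2h-3)>(h^2+9h-16)/2=|y_3|$.

Suppose $h=5$. Since $|v_2|=27$ is odd, its pieces are real. One of them, $A$, lies in $y_1$, and is therefore adjacent to a piece $Q$ of $v_0$. So
$$XQ\ge u_0+A,\qquad XA\ge u_2+Z+Z'+\bar Q,$$
with $Z,Z'$ pieces of $v_1$ and $|Q|\le10$.

If $Z\ne Z'$, these inequalities give $|A|\ge16$. One of $Z,Z'$ is adjacent to both pieces of $v_2$, so has dimension at least 13. Hence the other piece of $v_2$ has dimension at least 10, and $|A|\le17$. Each possibility leaves too small a leftover in $XQ$ or $XA$.

If $Z=Z'$, then also $\bar XZ\ge u_0+2A$. This gives $|A|\ge19$ and $|Q|=10$, and one of $XQ,XA$ has a leftover of dimension 1. □

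By (A), $\kappa=\|y_a\|^2$ is now independent of $a$ for $1\le a\le n+1$.

### 3.3 The corner obstruction

For a piece $Z$ of $v_a$, with $a\le n$, write
$$XZ=u_a+Z^-+E(Z),\qquad \bar XZ=u_{a-1}+Z^++F(Z),$$
where $Z^\pm$ collects the pieces of $v_{a\pm1}$. The position $a$ is regarded as part of the notation. The $E(Z)$ sum to $y_{a+1}$, and for $1\le a\le n-1$ the $F(Z)$ sum to $y_a$. By Lemma 3.3, $Z^+$ is a single piece for $a\le n-1$. For $1\le a\le n-1$, the map $Z\mapsto Z^+$ is a bijection with inverse $Z\mapsto Z^-$.

For pieces $Z,Z'$ of $v_a$ with $1\le a\le n-1$, (A) gives
$$(Z^-,Z'^-)+(E(Z),E(Z'))=(Z,Z')+(F(Z),F(Z')),\tag{3.3}$$
$$\bar XZ^-+\bar XE(Z)=u_{a-2}+Z+E(Z^+)+XF(Z).\tag{3.4}$$
Call $Z$ a *leaf* if $Z^-$ is a single piece and $E(Z)=0$. By (3.3), $F(Z)=0$ as well. For a leaf with $a\ge2$, (3.4) says
$$F(Z^-)=E(Z^+).\tag{3.5}$$

For pieces $Z,Z'$ of $v_0$, (A) gives
$$1+(E(Z),E(Z'))=(Z^+,Z'^+)+(F(Z),F(Z')),\tag{3.6}$$
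$$v_0+u_1+\bar XE(Z)=XZ^++XF(Z).\tag{3.7}$$

**Theorem 3.4** (Corner obstruction) *For pieces $Z,Z'$ of $v_0$,*
$$(E(Z),F(Z'^+))+(XE(Z),F(Z'))\ge2(E(Z),E(Z'))+1-(Z,Z').$$
*In particular $E(Z)\ne0$, and so $\kappa\ge k$.*

**Proof** Substitute $X^2Z=v_1+p_0+XE(Z)$ into (T2). For the last claim take $Z'\ne Z$. □

### 3.4 Obstructions from products

Put $\Pi=v_0\bar v_0\ge0$ and $N_i=\|[i,0]v_0\|^2$. By (2.1), $(\Pi,[i,i])=N_i-N_{i-1}$. We have $N_0=k$ and $N_1=k^2+\kappa$. With $z_2=Xy_1-y_0$,
$$[2,0]v_0=kp_0+(k-1)v_1+z_2,\qquad (z_2,p_0)=0,\quad (z_2,v_1)=\kappa.\tag{3.8}$$

**Lemma 3.5** $k=2$.

**Proof** Suppose $k=3$, so that $\kappa\ge3$. Then $N_2\ge9+(6+\kappa)^2/3$, which gives $(\Pi,[1,1])\ge9$ and $(\Pi,[2,2])\ge24$. For $h=5$ we get $225=|\Pi|\ge3+72+7\cdot24$. For $h=6$ we get $441\ge27\cdot24$. Both are false. For $h=7,8$ we have $y_3\ne0$ and $|y_3|\le6$, but its pieces are adjacent to pieces of $v_2$ of dimension at least 19. □

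We say the corner has *type I* if the two pieces of $v_0$ have different successors $Z^+$, and *type II* otherwise.

**Lemma 3.6** *For $2\le c\le n+1$, the element $z_c=Xy_{c-1}-y_{c-2}=\bar Xy_c-y_{c+1}$ is nonnegative. Consequently, for a piece $R$ of $y_a$, the product $XR$ contains a piece of $y_{a-1}$ if $3\le a\le n+1$, and $\bar XR$ contains a piece of $y_{a+1}$ if $1\le a\le n-1$.*

**Proof** Both expressions equal $[c,n+3-c]-p_{c-2}$. By (2.1), $z_c$ can be negative only on pieces of $v_{c-1}$ or on low elements of level less than $n$. None of these occurs in $y_{c+1}$ (for $c\le n$) or in $y_{c-2}$ (for $c=n+1$). □

Put $\sigma_c=z_c-v_{c-1}$ and $\tau_c=\bar X\sigma_c-\sigma_{c+1}-y_{c-1}$. Expanding $\bar X[c,n+3-c]$ gives
$$[c,n+4-c]=\tau_c+y_{c-1}+2u_{c-2}+[c-3,n+1-c].\tag{3.9}$$
Positivity of $[c,0][0,n+4-c]$ then gives the following.

**Lemma 3.7** *For $3\le c\le n$, the element $\bar X\sigma_c-\sigma_{c+1}$ is nonnegative, except possibly on $u_{c-2}$, on pieces of $y_{c-1}$, and on low elements of level at most $n-2$.*

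Elements of the last kind are never adjacent to a piece of any $y_a$.

## 4 Applications

### 4.1 Dimensions of vertices

We have $|y_a|=a(h-a)+(h+1)(h+2)/2$. Conjugation reverses each of the rows $u$, $v$, $y$. The values we need are as follows.

| $h$ | $u_0,u_1,\dots$ | $v_0,v_1,\dots$ | $y_0,y_1,\dots$ | bounds from (3.2) |
|---|---|---|---|---|
| 5 | 10, 15, 15, 10 | 15, 24, 27 | 21, 25, 27, 27 | $\mu_1\ge6,\ \mu_2\ge7$ |
| 6 | 15, 24, 27 | 21, 35, 42, 42 | 28, 33, 36, 37 | $\mu_1\ge9,\ \mu_2\ge12$ |
| 7 | 21, 35, 42, 42 | 28, 48, 60, 64 | 36, 42, 46, 48, 48 | $\mu_1\ge14,\ \mu_3\ge21$ |
| 8 | 28, 48, 60, 64 | 36, 63, 81, 90, 90 | 45, 52, 57, 60 | $\mu_1\ge18$ |
| 9 | 36, 63, 81, 90 | 45, 80, 105, 120, 125 | 55, 63, 69, 73, 75 | $\mu_4\ge44$ |

For $h\ge10$ we have $\mu_3\ge55$ and $\mu_4,\mu_5\ge60$.

Label the pieces of $v_a$, for $1\le a\le n$, as $P_a,Q_a$ with $P_a^+=P_{a+1}$ and $Q_a^+=Q_{a+1}$. In type I this labelling extends to $a=0$. In type II we take $P_1$ to be the common successor.

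### 4.2 Eliminating $h\ge10$

**Proposition 4.1** *If $h\ge9$, then $h=9$ and $\kappa=2$.*

**Proof** The element $z_5$ contains each piece $Z$ of $v_4$ with multiplicity $(y_4,F(Z))$, and these multiplicities sum to $\kappa$. Also $|z_5|-|v_4|$ equals $27,18,6$ for $h=9,10,11$, and is negative afterwards.

If one piece, say $Q_4$, is a leaf, then $8|Q_4|\le3|u_4|+|u_2|+|y_3|$. By (3.1), $8|v_4|=6|u_4|+2|u_2|+3|y_5|+|y_3|$. Hence $|P_4|-|Q_4|\ge|y_5|/4$. Counting dimensions in $z_5$ now gives $\kappa=2$ and $h\le11$. For $h\ge10$ it also shows there is no leaf in $v_4$, so $\sigma_5\ge0$.

Let $h\ge10$. By Lemma 3.6, pieces of $y_3,y_4,y_5$ have dimensions at least $19,27,29$. Pieces of $\sigma_5$ are adjacent to pieces of $y_5$, so have dimension at least 10. Thus $h=10$, the element $S=\sigma_5$ is a basis element of dimension 18, and $\sigma_6=\bar S$.

Choose a piece $R$ of $y_4$ with $S\le XR$, and a piece $Z$ of $v_4$ with $R\leq F(Z)$. Then $3|R|\ge|Z|+19+18$ and $3|Z|\ge120+60+|R|$, so $|R|\ge37$. Lemma 3.7 gives $\bar XS\ge R+\bar S$, whence $54\ge55$. □

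### 4.3 Eliminating $6\le h\le9$

**Proposition 4.2** *If $6\le h\le8$, then $\kappa=2$.*

**Proof** Suppose $\kappa\ge3$, and put $\gamma=\|z_2\|^2$. By (3.8), $N_2=6+2\kappa+\gamma$ and $\gamma\ge\kappa^2/2$. In fact $\gamma\ge6$. Otherwise $z_2$ would be $v_1$ plus one of its pieces, but $|z_2|=71,90,111$ is too large for this.

Next,
$$[3,0]v_0=2[0,n-2]+2u_1+y_2+Xz_2-\bar Xy_1.$$
Its inner products with $[0,n-2]$ and $u_1$ are at least $2$ and $2+\kappa$. Its inner product with $y_2$ is $\gamma+(y_1,y_4)-(y_0,y_3)$. By (A) applied to $v_0,v_3$, this equals $\gamma+(\bar Xv_0,v_4)\ge\gamma$. Hence
$$N_3\ge4+(2+\kappa)^2+\gamma^2/\kappa.\tag{4.1}$$
So the inner products of $\Pi$ with $[1,1]$, $[2,2]$, $[3,3]$ are $2+\kappa\ge5$, $2+\kappa+\gamma\ge11$, and at least $23$. For $h=7$ this gives $784\ge42+27\cdot11+21\cdot23$. For $h=8$ it gives $1296\ge64\cdot23$. Both are false.

For $h=6$ we have $[3,3]=[2,2]+y_3$. The pieces of $y_3$ contribute at most $369-35\kappa-27\gamma$ to $|\Pi|=441$, while (4.1) gives
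$$(\Pi,y_3)\ge\kappa^2+(\gamma-\kappa)^2/\kappa.$$
If $\kappa\ge4$, the available dimension is at most 13. A piece of multiplicity $j$ in $y_3$ has dimension at least $4j$, so at least 64 is needed.

If $\kappa=3$, the available dimension is at most 102. We have $(\Pi,y_3)\ge13$, because for $\gamma=6$ equality in (4.1) would give $[3,0]v_0$ dimension 204 rather than 210. It remains to show that each piece $R$ of $y_3$ has $|R|\ge8$.

Write $\bar XR\ge Z+R'$ with $Z\le v_2$ and $R'\le y_4$. Then
$$3|R'|\ge9+|R|,\qquad 3|Z|\ge27+|Z^-|+|R|,\qquad 3|Z^-|\ge15+|Z|.$$
If $|R|\le7$, these force $|R|=7$, $|Z|=15$ and $|Z^-|\in\{10,11\}$. The first value leaves dimension 1 in $XZ$, and the second leaves dimension 3 in $\bar XZ^-$. □

**Proposition 4.3** *If $5\le h\le9$ and $\kappa=2$, the corner does not have type I.*

**Proof** By (3.6), $F(P_0)=F(Q_0)$ is a single piece. So $|y_0|$ is even, and $h=6$ or $7$.

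Put $d_a=|P_a|-|Q_a|$, and label so that $d_0\ge0$. Then $d_1=3d_0$. The dimension of $E(P_a)-E(Q_a)$ is $\epsilon_a=3d_a-d_{a-1}$. If neither $v_a$ nor $v_{a+1}$ has a leaf, the two pieces of $y_{a+1}$ are distributed one apiece from both sides, so $3d_{a+1}-d_{a+2}=\pm\epsilon_a$. Until a leaf occurs, therefore,
$$(d_2,d_3)\in\{(6,10),(6,26),(12,28),(12,44)\}\,d_0.$$

A first leaf in $v_a$ requires $\epsilon_a=|y_{a+1}|$. Divisibility excludes $a=1,2$, since $\epsilon_1=8d_0$ and $\epsilon_2\in\{15d_0,33d_0\}$. For $h=7$ and $a=3$ it forces $d_0=2$, $|Q_2|=24$ and $|P_3|=42$. Then $T=F(Q_2)$ has dimension 15, and lies in $y_5$ by (3.5). So $XT$ contains $Q_2$, a piece of $v_5$, and a piece of $y_4$ adjacent to $P_3$. This gives $45\ge24+14+14$, which is false.

So there are no leaves in these positions. Conjugation gives $d_3=\pm d_2$ for $h=6$ and $d_4=\pm d_2$ for $h=7$, and in either case $d_0=0$. As $|v_0|$ is odd for $h=6$, we have $h=7$, with all the $v_a$ and $y_a$ split into equal halves.

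Each piece $R$ of $y_3$ now has dimension 24. Here $XR$ contains pieces of $v_3$ and $y_2$ of dimensions 32 and 23, while $\bar XR$ contains pieces of $v_2$ and $y_4$ of dimensions 30 and 24. Thus $\sigma_4$ is a sum of two nonnegative parts of dimension 17, and $\sigma_3$ and $\sigma_5=\bar\sigma_3$ are sums of two of dimension 18.

Lemma 3.7 gives $\bar X\sigma_3\ge\sigma_4$ and $\bar X\sigma_4\ge\sigma_5$. So a piece of $\sigma_4$ has dimension at least $(24+8)/3$, and both parts of $\sigma_4$ are basis elements. A piece of $\sigma_5$ then has dimension at least $(23+17)/3$, so the same holds for $\sigma_5$ and $\sigma_3$.

For each piece $S$ of $\sigma_4$, the product $\bar XS$ consists of a piece of $y_3$, a piece of $\sigma_5$, and a leftover of dimension 9. These leftovers sum to $\tau_4$, so $X\tau_4\ge\sigma_4$. For each piece of $\sigma_3$, the analogous leftover has dimension 14. By (3.9) and (2.1),
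$$[5,0][0,5]=X\tau_4-\tau_3+\sigma_4+4v_3+4[2,2]+2[1,1]+1.$$
This is nonnegative, so $X\tau_4$ also contains both leftovers of dimension 14. Hence $54\ge34+28$, a contradiction. □

**Proposition 4.4** *If $6\le h\le9$, the corner does not have type II.*

**Proof** We know that $\kappa=2$. By (3.3),
$$\|F(P_1)\|^2=\|E(P_1)\|^2+1,\qquad \|E(Q_1)\|^2=\|F(Q_1)\|^2+1.$$

Suppose $F(Q_1)=S'\ne0$, and write $F(P_1)=S$. Then $E(P_1)=0$, so $|P_1|=|u_0|$. Name the pieces of $v_0$ so that $E(Z)=S$ and $E(Z')=S'$. Then $F(Z),F(Z')$ are distinct basis elements of dimensions $|S|,|S'|$. The corner obstruction gives
$$XS\ge P_1+F(Z),\qquad XS'\ge Q_1+F(Z)+2F(Z').$$
Hence $2|S|\ge|P_1|$ and $|S'|\ge|Q_1|+|S|$. So $|y_1|\ge|v_1|$, which is false for $h\ge6$.

Thus $F(Q_1)=0$, and $R=E(Q_1)$ is a basis element. By (T1), $R\le F(Q_2)$. If $P_2$ were a leaf, (3.5) would give $y_1=y_4$, whose dimensions differ. So $F(Q_2)=R$, and $T=E(Q_2)$ is a basis element. From (3.4) and (A),
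$$\bar XR=Q_1+T,\qquad XR=Q_2+O,\qquad XT=Q_3+\bar XO,$$
for a basis element $O$. With $q=|Q_1|$ we get
$$|Q_2|=3q-|u_0|,\quad |R|=3q-|u_1|,\quad |T|=8q-3|u_1|,\quad |Q_3|=6q-3|u_0|.$$

For $h=7,8,9$, a leaf $P_3$ would require $15q=258,349,453$. So $F(Q_3)=T$ and $|Q_4|=10q-6|u_0|$.

Now use conjugation.

- For $h=6$, $|Q_3|\in\{|Q_2|,42-|Q_2|\}$, so $q=10$.
- For $h=7$, $|Q_4|\in\{|Q_2|,60-|Q_2|\}$, so $q=15$.
- For $h=8$, $|Q_4|\in\{|Q_3|,90-|Q_3|\}$, so $q=21$.
- For $h=9$, $Q_4$ is real, so $|F(Q_4)|=24q-630$. This must be $0$, $75$, $|E(Q_3)|=15q-378$, or $453-15q$. So $q=28$.

For $h=9$, the piece $y_3-T$ has dimension 38. Its product with $X$ contains $P_3$ and $y_2-R$, of dimensions 60 and 48. The leftover 6 is too small.

For $h=6,7,8$ we have $(|R|,|T|,|O|)=(6,8,3),(10,15,6),(15,24,10)$. By (T1), $XO=T+O_1$ with $|O_1|=1,3,6$. Repeatedly applying (A) and (T1) continues this chain down through the dimensions $6,3,1$: each term has two pieces in its product with $\bar X$, and $X$ times the next term contains one of them. We reach an element of dimension 1 and degree 0 inside $X^{n-1}Q_1$. It is the unit, so $Q_1\le\bar X^{n-1}$ is low, a contradiction. □

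### 4.4 Eliminating $h=5$

Let $A_1,A_2$ be the pieces of $v_2$, which are real, and let $B_i=A_i^-$. Put
$$V=y_1,\quad W=y_2,\quad V_i=F(B_i),\quad W_i=F(A_i),\quad W_i'=E(B_i).$$
Then $E(A_i)=\bar W_i$ and
$$|V_i|=3|B_i|-10-|A_i|,\qquad |W_i|=3|A_i|-15-|B_i|.$$
Both $V$ and $XW$ have degree 0.

For a piece $R$ of $W$, Lemma 3.6 shows that $\bar XR$ contains some $B_i$ and a piece of $\bar W$. For a piece $S$ of $V$, it shows that $\bar XS$ contains a piece of $v_0$ and a piece of $W$. By (A), neither $XR$ nor $XS$ is a basis element. In particular, $XR$ contains some $A_i$ with a leftover of dimension at least 3.

**Lemma 4.5** *We have $\kappa\le3$, so $V$ and $W$ are multiplicity free.*

**Proof** The element $z_3$, of dimension 56, contains $A_i$ with multiplicity $k_i=(W,W_i)$. It has no piece of dimension 1 or 2. Suppose $\kappa=k_1+k_2\ge4$, with $k_1\ge k_2$.

The case $k_2\ge2$ is impossible, since $|v_2|=27$. If $k_2=0$, then $|A_2|\le11$ and $4|A_1|>56$. If $k_2=1$, then $|A_1|\le14$, and $|A_1|=14$ leaves dimension 1. For $|A_1|\le13$ we have $|W_1|\le(8|A_1|-55)/3$. This leaves no room for three pieces of dimension at least $(|A_1|+3)/3$, or for a repeated piece of dimension at least $2|A_1|/3$. □

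**Proposition 4.6** *The corner does not have type I.*

**Proof** By Proposition 4.3, $\kappa=3$. By (3.6) we may name the pieces $Q,P$ of $v_0$ so that $Q^+=B_1$, $P^+=B_2$, and
$$E(Q)=S,\quad E(P)=S_1+S_2,\quad F(Q)=Y,\quad F(P)=Y+Y'.$$
Put $q=|Q|$ and $y=|Y|$. Then $|S|=3q-10$, $|B_1|=3q-y$ and $|Y'|=21-2y$. Since $XY\ge P+Q$, we have $5\le y\le9$. Equations (3.7) and (3.4) give
$$\bar XS=Q+W_1'+(XY-P-Q),\qquad \bar X(S_1+S_2)\ge W_2',\tag{4.2}$$
$$Y+\bar XW_1'=\bar W_1+XV_1,\qquad Y+Y'+\bar XW_2'=\bar W_2+XV_2.\tag{4.3}$$

By (4.2), for every piece $R$ of $W$, the product $XR$ contains some $A_i$ and a piece of $V$. If $|R|\le4$, their dimensions must be 9 and 3, with $|R|=4$. The latter piece is then adjacent to a piece of $v_0$ of dimension 5, leaving dimension 2 in its product with $X$. So pieces of $W$ have dimension at least 5, and pieces of $V$ at least 4.

Each of $|W_1'|=8q-3y-15$ and $27-|W_1'|$ is therefore 0 or at least 5. If $y=9$, Lemma 2.1 applied to $XY'\ge P$ excludes $q=7,8$, since $b_8g^i$ is not adjacent to $u_0$. This leaves
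$$q=5,\ y\in\{5,6\};\qquad q=6,\ 5\le y\le9;\qquad q=7,\ y\in\{7,8\}.$$
In all cases $|B_i|\ge9$. If $Y$ were a piece of $\bar W$, then $|XY|\ge15+9+5$, which is false. So by (4.3), $\bar XY$ contains a piece of each $V_i$.

If $S\le V_2$, the corner obstruction gives $XS\ge B_2+2Y$. Hence $4q\ge18+y$ and $3y\ge2|S|+4$, and no listed pair satisfies both. So $S\le V_1$, and $XS=B_1+Y+T$ with $T\geq0$ and $|T|=6q-30$. If $q=5$, comparing norms with (4.2) gives $y=5$ and $V_1=S$.

*Case 1: $V_1=S+S_1$ and $V_2=S_2$.* Here $W_1'$ has two pieces.

Let $q=6$. Then $T$ is a basis element by Lemma 2.1. It is not $Y$, since $\bar XY$ has no room for $2S+S_2$. So $\|XS\|^2=3$, and (4.2) forces $y=5$. Then $\bar XY=S+S_2$ with $|S_2|=7$. By (A), $\bar XY'$ contains $S$ or $S_2$. But neither $XS$ nor $XS_2$ has room for $|Y'|=11$.

Let $q=7$. Then $Y'$ is not a piece of $\bar W$, as $3|Y'|<8+9+5$. So $XS_2\ge B_2+Y+Y'$ and $|S_2|\ge8$. Also $|S_1|=14-|S_2|\ge5$. The corner obstruction for $P,P$ now puts $Y$ or $Y'$ in $XS_1$, alongside $B_1$. This forces $y=8$, $|S_1|=6$, $|S_2|=8$ and $Y'\le XS_1$. Then $\bar XY'$ has a leftover of dimension 1.

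*Case 2: $V_1=S$.* Now $R=W_1'$ is a basis element, and $\bar XR\ge\bar W_1$ by (4.3). Any other piece $R'$ of $W_1$ therefore has $\bar XR'\ge B_2+\bar R$. We have $|A_1|=6q-3y$ and $|W_1|=15q-8y-15$, which leaves
$$(q,y,|R|,|W_1|)=(6,6,15,27),\ (6,7,12,19),\ (5,5,10,20),\ (6,8,9,11).$$
The first two violate $3|R'|\ge|B_2|+|R|$. In the last two, $W_2$ has a piece $R''$ of dimension 7, and $XR''$ contains $A_2$ and a piece $S^*$ of $V$.

For $(5,5)$ we have $\bar XS=Q+R$, so $S^*\ne S$. As $\bar XY$ has two pieces, $|S_1|=|S_2|=10$. But $|A_2|+10=22>21$.

For $(6,8)$ we have $|A_2|=15$, so $|S^*|=6$. Then $\bar XS^*\ge P+R''$ leaves dimension 2. □

**Proposition 4.7** *The corner does not have type II.*

**Proof** Let $B_1$ be the common successor, and put $b=|B_1|$. Then $|W_1'|=3b-30$, and
$$\|V_1\|^2=\|W_1'\|^2+1,\qquad \|W_2'\|^2=\|V_2\|^2+1.$$
Let $C,C'$ be the pieces of $v_0$, in either order. By (3.6), $F(C)$ and $F(C')$ are orthogonal, and $\|F(C)\|=\|E(C)\|$. Equations (3.7) and (3.4) give
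$$\bar XE(C)=W_1'+XF(C),\qquad \bar XW_2'=B_2+\bar W_2+XV_2,\tag{4.4}$$
$$B_1+F(C)+F(C')+\bar XW_1'=\bar W_1+XV_1.\tag{4.5}$$
In particular, every piece of $W_1'$ is adjacent to a piece of each of $E(C)$ and $E(C')$.

*Case 1: $V_2=0$.* Then $R=W_2'$ is a basis element, and $R\le W_2$ by (T1). The possibilities are
$$(|B_2|,|A_2|,|R|,|W_2|)=(6,8,3,3),\ (7,11,6,11),\ (8,14,9,19),\ (9,17,12,27).$$
The first leaves dimension 1 in $XR$, in degree 0. By (4.4), any other piece $R'$ of $W_2$ has $\bar XR'\ge B_1+\bar R$. This excludes the second, and gives $|R'|=10$ and $15$ in the third and fourth.

In the third, $W_1$ is a piece of $W_1'$ of dimension 8. Then $XW_1$ contains $A_1$, of dimension 13, and two pieces of $V_1$ of dimension at least 7, which is too much.

In the fourth, $A_1$ is a leaf and $\kappa=2$, so $V=V_1=\bar V$ by (3.5). Choose $C$ with $|E(C)|\le11$. Then $\bar XE(C)\ge C+R'+\bar B_1$, of dimension at least 35, which is again too much.

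*Case 2: $W_1'=0$.* Then $b=10$, $|B_2|=14$, and $S=V_1$ is a basis element. Pieces of $W$ have dimension at least 7, and pieces of $V_2$ at least 6. Since $|W_1|=35-3|S|$, we get $5\le|S|\le9$.

Say $S\le E(C)$, and put $j=\|E(C')\|^2$. By the corner obstruction, $XE(C')$ contains $jB_2$, a piece of $F(C)$, and $2j$ pieces of $F(C')$ counted with multiplicity. Note that $|F(C')|=|E(C')|$.

If $E(C)\ne S$, then $j=1$ and $|E(C')|\le14$, which is too small. So $E(C)=S$ and $|S|\in\{5,8\}$. The corner obstruction gives $F(C)\le XS$, so $\bar W_1\le F(C')$ by (4.5).

If $|S|=8$, then $F(C')$ has pieces of dimensions 11 and 6, and we get $51\ge28+8+24$. If $|S|=5$, then $XS$ has two pieces, so $\bar XS$ contains a piece of $W$ of dimension 10. Then $F(C')=\bar W_1$ has two pieces of dimension 10, and we get $60\ge28+5+40$. Both are false.

*Case 3: $V_2\ne0$ and $W_1'\ne0$.* Then $\kappa=3$ and $b\geq 11$. Write $V_1=S+S'$, $V_2=S''$, $W_1'=R$ and $W_2'=R_1+R_2$, and put $s=|S''|$. Then
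$$|A_1|=3b-35+s,\quad |A_2|=62-3b-s,\quad |W_1|=8b-120+3s,\quad |R_1|+|R_2|=57-3b.$$
Both $|S|$ and $|S'|$ are at least $(b+3)/3$. Choose $C$ with $E(C)$ a basis element, and put $q=|C|$. The product $XR$, of dimension $9b-90$, contains some $A_i$, the element $E(C)$, and another piece of $V$.

Suppose $E(C)=S''$. The corner obstruction shows that $XS''$ contains $B_2+2F(C)$ and a piece of $F(C')$. So $q+b\ge19$. From $\bar XF(C)\ge2S''$ we get $b\le q+6$. Thus $q\ge7$ and $s\ge11$, and then $XR$ forces $b\ge14$. So $q\ge8$ and $|A_2|\le6$, which is impossible.

So we may assume $E(C)=S$. The corner obstruction gives $XS\ge B_1+F(C)$. If $q=5$ this is an equality, whereas $\bar XS$ has at least three pieces by (4.4). Hence $|S|\ge8$.

If $b\le12$, then $s\ge6$ and $|XR|\ge7+8+5$, which is false.

If $b=13$, then $|XR|=27$. The sums $A_1+S+S'$ and $A_2+S+S''$ are too large to fit in $XR$. So is $A_1+S+S''$, since $R\le W_1$ forces $s\ge9$. Finally $A_2+S+S'$ fits only for $s=11$, and then leaves dimension 1.

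So $b\ge14$. Applying (T2) to $B_2,B_2$ gives
$$(W_2',W_2)+(XW_2',S'')\ge3.\tag{4.6}$$

Suppose $R_1,R_2\le W_2$. Then $W_1\in\{0,R\}$, which forces $b=15$, $s=5$ and $|A_2|=12$. By (4.6) one $R_i$ is adjacent to $S''$, so has dimension at least 7. The other has dimension at most 5. Its product with $\bar X$ cannot contain $B_2$ and a piece of $\bar W$ without a forbidden leftover.

Otherwise, say $R_1\le W_1$. Then $\bar XS''$ contains $C'$ and at least two of the $R_i$, counted with multiplicity, so $s\ge5$. If also $R_2\le W_1$, then (4.6) gives $|XW_2'|\ge2|A_1|+3s$. This forces $b=14$ and $s\le6$, and then $|W_1|<|W_2'|$, which is absurd. So $R_2\le W_2$ and $|XW_2'|\ge27+2s$, which gives $b=14$ and $s\le9$. As $W_1$ is $R_1$ or $R_1+R$, we are left with
$$(s,|R_1|,|R_2|)=(5,7,8),\ (6,10,5),\ (8,4,11),\ (9,7,8).$$

In the first, $\bar XS''$ has no room for $C'$ and two of the $R_i$. In the second, $XR_2$ has no room for $A_2+S''$, and $\bar XS''$ none for $2R_1$. In the third, $XR_1$ has no room for $A_1$. In the fourth, $XR_1$ has no room for $A_1+S''$, and $XR_2$ none for $A_2+2S''$. □

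**Proof of Theorem 1.2** If $b_{10}$ is not real, then §2.2 produces an integer $h\ge5$. Proposition 4.1 excludes $h\ge10$. Propositions 4.1–4.4 exclude $6\le h\le9$, and Propositions 4.6 and 4.7 exclude $h=5$. □

Corollary 1.3 follows by combining Theorems 1.1 and 1.2.
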